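\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Algebraic approximants with guaranteed error for the ground-state energy of parabolic quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state energy of $N$ electrons in a two-dimensional parabolic dot is shown to lie, at every density, between two values of a single algebraic function. For closed shells with $N\ge 20$ this yields a formula, free of numerical input, whose relative error is proved to be at most $0.00076+0.22/\sqrt N+0.5/N$. The error is below 3\% from $N=90$ on and below 1.8\% at $N=210$. The bounds also disprove the 3\% error estimate for the two-point Pad\'e approximant of Gonzalez, Partoens and Peeters, whose error exceeds 4.5\% for all closed shells with $12\le N\le 210$. A new two-point approximant, built from the same four coefficients, never leaves the bounds. Thomas-Fermi theory is shown to have a relative error of at most $2.35/\sqrt N$ at all densities.
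\end{abstract}

\maketitle

In a quantum dot, both the number of electrons and the strength of their correlations are under experimental control. A useful formula for the ground-state energy must therefore cover the whole range from a nearly free Fermi gas, at strong confinement, to a Wigner cluster, at weak confinement.

Gonzalez, Partoens and Peeters (GPP)~\cite{GPP} joined these two limits by two-point Pad\'e approximants for closed shells with $N\le 210$. From the difference between two successive approximants they estimated an error of at most 3\%. Their formula was later used as a scaling function for large dots~\cite{ODG}. Other interpolation schemes~\cite{AM,Cios,GY}, a series solution of the Thomas-Fermi equation~\cite{OHK} and formal large-$N$ expansions~\cite{KR} have since been developed, and accurate numerical energies are available for small dots~\cite{DMC}. On the rigorous side, Lieb, Solovej and Yngvason~\cite{LSY} proved that Thomas-Fermi theory becomes exact as $N\to\infty$, and Hall-Post lower bounds have been applied to few-electron dots~\cite{KZ}. To our knowledge, no formula has been shown to be accurate to a few percent at a given large $N$ and at all densities.

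Here we construct such a formula. Under dilations, the oscillator limit gives a bound on the kinetic energy of every state, and the Wigner limit gives a bound on its Coulomb energy. The sum of the two has exactly the form of a variational upper bound, with one constant changed. The two constants are close, and we estimate both analytically.

In oscillator units the Hamiltonian is
\begin{gather}
h=T+V+\beta^3W,\\
T=\sum_{i=1}^N\frac{p_i^2}{2},\quad V=\sum_{i=1}^N\frac{r_i^2}{2},\quad
W=\sum_{i<j}\frac1{|\vec r_i-\vec r_j|},\nonumber
\end{gather}
with $\vec r_i$ in the plane. We denote by $\epsilon(\beta)$ its lowest eigenvalue for spin-$\frac12$ fermions, with no restriction on spin or angular momentum. Unless stated otherwise, $K$ shells are filled at $\beta=0$, so that $N=K(K+1)$. The ground state $\Psi_0$ at $\beta=0$ is then a single Slater determinant.

In the notation of GPP, the limiting expansions are $b_0+b_3\beta^3+\dots$ for $\beta\to0$ and $a_0\beta^2+a_2+\dots$ for $\beta\to\infty$. Here $b_0=N(2K+1)/3$ and $b_3=\langle\Psi_0|W|\Psi_0\rangle$. The coefficient $a_0$ is the minimum of $V+W$ over classical configurations, and $a_2$ is the zero-point energy of the classical cluster.

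Our approximants are built from the function
\begin{equation}
F(b)=\min_{s>0}\left\{\frac{b_0}{2}\left(s^2+\frac1{s^2}\right)+\frac{b\beta^3}{s}\right\},
\label{F}
\end{equation}
which increases with $b$. It is algebraic: $F=b_0(3s^2-s^{-2})/2$, where $s$ is the positive root of $s^4-(b\beta^3/b_0)s=1$. We shall prove that, for all $\beta\ge0$,
\begin{equation}
F(c)\le\epsilon\le F(b_3),\qquad c=\frac{(2a_0/3)^{3/2}}{\sqrt{b_0}},
\label{bracket}
\end{equation}
and that $b_3\le b_+$ and $c\ge b_-$, where
\begin{align}
b_+&=\frac{4\sqrt2}{315\pi}\,\frac{K(2K+1)(128K^2+92K-45)}{\sqrt{4K+1}},\label{bp}\\
b_-&=\frac{3\pi}{10}\sqrt{\frac{2}{5b_0}}\;N^{5/2}(1-y),\label{bm}\\
y&=1.311/\sqrt N+0.21/N.\nonumber
\end{align}
For $N\ge6$ one has $b_->0$, and we define
\begin{equation}
E(\beta)=\frac{2F(b_-)F(b_+)}{F(b_-)+F(b_+)}.
\label{E}
\end{equation}
The main result is that, {\it for every $\beta\ge0$},
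\begin{align}
\left|\frac{E}{\epsilon}-1\right|&\le\delta_N\equiv\tanh\left(\frac13\ln\frac{b_+}{b_-}\right),\label{main}\\
\delta_N&\le0.00076+\frac{0.22}{\sqrt N}+\frac{0.5}{N}\quad(N\ge20).\label{delta}
\end{align}

We begin with Eq.~(\ref{bracket}). The upper bound is the usual scaling argument~\cite{Fock}. In $\Psi_0$ one has $\langle T\rangle=\langle V\rangle=b_0/2$. Stretching $\Psi_0$ by a factor $s$ thus gives a trial state whose energy is the expression in braces in Eq.~(\ref{F}), with $b=b_3$.

For the lower bound, take any normalised antisymmetric state of finite energy, and define $s$ by $\langle V\rangle=b_0s^2/2$. The same state stretched by $1/s$ has oscillator energy at least $b_0$. This means that $s^2\langle T\rangle+b_0/2\ge b_0$, or
\begin{equation}
\langle T\rangle\ge b_0/(2s^2).
\end{equation}
Next, $\tau^2V+W/\tau\ge a_0$ for every configuration and every $\tau>0$. Averaging and then minimising over $\tau$, we obtain $\frac32(2\langle V\rangle\langle W\rangle^2)^{1/3}\ge a_0$, that is,
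\begin{equation}
\langle W\rangle\ge c/s.
\end{equation}
Adding the three contributions gives $\langle h\rangle\ge F(c)$. The argument is related to Hall's bounds for sums of potentials~\cite{Hall}. Minimising over $\tau$ before averaging shows also that
\begin{equation}
c\sqrt{b_0}=\min W\sqrt{2V},
\label{cmin}
\end{equation}
where the minimum is over classical configurations.

We now bound $b_3$. Exact closed-shell expressions for this type of coefficient were obtained by Le Doussal, Smith and Argaman~\cite{LSA}. What is needed here is an inequality valid for every $K$. Let $\Pi_j$ project on the orbitals of energy $j+1$, and let $P=\sum_{j<K}\Pi_j$. Then $b_3=2I_K-J_K$, where $I_K$ and $J_K$ are the integrals of $P(\vec r,\vec r)P(\vec r\,',\vec r\,')$ and $|P(\vec r,\vec r\,')|^2$ against $1/|\vec r-\vec r\,'|$. Mehler's formula reads
\begin{equation}
\sum_j\xi^j\Pi_j(\vec r,\vec r\,')=
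\frac{e^{-\alpha|\vec r+\vec r\,'|^2/4-|\vec r-\vec r\,'|^2/(4\alpha)}}{\pi(1-\xi^2)},
\end{equation}
with $\alpha=(1-\xi)/(1+\xi)$. Division by $1-\xi$ sums over the filled shells. After the Gaussian integrations, $I_K$ and $J_K$ are the coefficients of $(\xi\xi')^{K-1}$ in
\begin{align*}
&\sqrt{\pi/2}\,[(1-\xi)(1-\xi')]^{-5/2}(1-\xi\xi')^{-1/2},\\
&\sqrt{\pi/2}\,[(1-\xi)(1-\xi')]^{-3/2}(1-\xi\xi')^{-3/2},
\end{align*}
respectively. The diagonal part of $[(1-\xi)(1-\xi')]^{-a}$ is ${}_2F_1(a,a;1;z)$, with $z=\xi\xi'$. Euler's transformation then gives
\begin{equation}
\sum_{K\ge1}b_3z^{K-1}=\sqrt{\frac\pi2}\left[\frac{2A(z)}{(1-z)^{9/2}}-\frac{B(z)}{(1-z)^{7/2}}\right],
\label{gen}
\end{equation}
where $A={}_2F_1(-\frac32,-\frac32;1;z)$ and $B={}_2F_1(-\frac12,-\frac12;1;z)$.

Both $A$ and $B$ have non-negative Taylor coefficients. The operation $g(z)\mapsto[g(1)-g(z)]/(1-z)$ preserves this property, since it replaces the coefficients by tail sums. We apply it three times to $A$ and twice to $B$, and evaluate the derivatives at $z=1$ by Gauss's summation formula:
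\begin{align*}
\pi A&=\tfrac{32}3-8(1-z)+\tfrac12(1-z)^2-(1-z)^3\tilde A,\\
\pi B&=4-(1-z)+(1-z)^2\tilde B.
\end{align*}
The series $\tilde A$ and $\tilde B$ have non-negative coefficients, so dropping them can only increase the coefficients of (\ref{gen}). Let $\phi_a=\Gamma(K-1+a)/[\Gamma(a)\Gamma(K)]$ be the coefficient of $z^{K-1}$ in $(1-z)^{-a}$. Then
\begin{align}
b_3&\le\sqrt{2/\pi}\left(\tfrac{32}{3}\phi_{9/2}-10\phi_{7/2}+\phi_{5/2}\right)\nonumber\\
&=\frac{4\sqrt2}{315\pi}(128K^2+92K-45)\frac{\Gamma(K+\frac32)}{\Gamma(K)}.
\end{align}
Watson's inequality~\cite{Wat}, $\Gamma(K+1)/\Gamma(K+\frac12)>(K+\frac14)^{1/2}$, now gives $b_3\le b_+$. Little is lost: for $N=42$, $b_3=455.6$ and $b_+=456.1$.

The classical coefficient requires a different idea. A Monte Carlo search, as used by GPP, bounds $a_0$ from above, and we need a bound from below. By Eq.~(\ref{cmin}), it is enough to show that
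\begin{equation}
W\ge\frac{3\pi}{10}N^2(1-y)\quad\text{if}\quad\sum_ir_i^2=\frac{2N}5 .
\label{goal}
\end{equation}
The proof holds for every $N$.

We start from Onsager's method of softening the interaction~\cite{Ons}. For $t>0$, let
\begin{equation}
w(r)=\frac{{\rm erf}(tr)}{r}\le\frac1r,\qquad
\hat w(k)=\frac{2\pi}{k}\,{\rm erfc}\frac{k}{2t}>0,
\end{equation}
where the hat denotes the two-dimensional Fourier transform. Write $D_w(\mu)=\frac12\iint w(|\vec r-\vec r\,'|)\,d\mu\,d\mu'$, and $D(\mu)$ for the same integral with the Coulomb kernel. Positivity of $\hat w$ implies $D_w(\sum_i\delta_{\vec r_i}-\mu)\ge0$ for any finite charge distribution $\mu$. Since $w(0)=2t/\sqrt\pi$, it follows that
\begin{equation}
W\ge\sum_i(w*\mu)(\vec r_i)-D_w(\mu)-Nt/\sqrt\pi .
\label{ons}
\end{equation}

We take $\mu=N\sigma$, with $\sigma(r)=(3/2\pi)\sqrt{1-r^2}$ inside the unit disc and zero outside. This is a flattened homogeneous ellipsoid of unit charge, whose Coulomb potential in the plane is~\cite{Kel}
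\begin{equation}
\Phi(r)=\frac34\int_0^\infty\left(1-\frac{r^2}{1+x}\right)_{\!+}\frac{dx}{(1+x)\sqrt x},
\label{Phi}
\end{equation}
where $(x)_+=\max(x,0)$. Inside the disc, $\Phi=(3\pi/4)(1-r^2/2)$. Equation (\ref{Phi}) shows that $\Phi$ is a convex function of $u=r^2$ on the whole half-line.

The key point is that {\it the softened potential $w*\sigma$ is also convex in $u$}. Craig's representation~\cite{Craig},
\begin{equation}
{\rm erfc}\,x=\frac2\pi\int_0^{\pi/2}e^{-x^2/\sin^2\varphi}\,d\varphi\qquad(x\ge0),
\end{equation}
shows that $w*\sigma$ is an average of convolutions of $\Phi$ with centred Gaussians. It is therefore enough to treat one Gaussian, of variance $v$ per coordinate. The Poisson expansion of the non-central $\chi^2$ distribution shows that this convolution transforms a function $g(u)$ into
\begin{equation}
\sum_{j\ge0}e^{-u/2v}\frac{(u/2v)^j}{j!}\,g_j .
\label{poi}
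\end{equation}
Here $g_j$ is the mean of $g(e_0+\dots+e_j)$, the $e_i$ being independent exponential variables of mean $2v$. For convex $g$ and $e,e'\ge0$,
\[
g(x+e+e')-g(x+e)-g(x+e')+g(x)\ge0 .
\]
Hence $g_{j+2}-2g_{j+1}+g_j\ge0$. The second derivative of (\ref{poi}) is $(2v)^{-2}$ times a Poisson average of these second differences, which proves the claim.

Jensen's inequality now eliminates the unknown positions:
\begin{equation}
\sum_i(w*\sigma)(\vec r_i)\ge N\,(w*\sigma)(\vec r_0),\qquad r_0^2=\tfrac25 .
\label{jen}
\end{equation}
In particular, electrons at or beyond the edge of the disc need no separate treatment.

To estimate the right-hand side, we show that the mean of $\sigma$ over any circle centred at $\vec r_0$ is at most $\sigma(r_0)$. The hemisphere lies below its tangent plane, so that
\[
\sigma(\vec r_0+\vec d\,)\le\sigma(r_0)\left(1-\tfrac53\,\vec r_0\cdot\vec d\,\right)
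\]
for $d^2\le9/10$, where the bracket is non-negative. This settles circles of radius up to $\sqrt{9/10}$. A larger circle has at least half of its length outside the disc, and the mean is then at most $\sigma(0)/2<\sigma(r_0)$. The kernel $1/r-w$ is positive and radial, and has integral $2\sqrt\pi/t$. With $\Phi(r_0)=3\pi/5$, we conclude that
\begin{equation}
(w*\sigma)(\vec r_0)\ge\frac{3\pi}5-\frac{3\sqrt{3/5}}{\sqrt\pi\,t}.
\label{pot}
\end{equation}

It remains to bound $D_w(\sigma)=\frac12\int_0^\infty{\rm erfc}(k/2t)\,\hat\sigma^2dk$. Here $\hat\sigma=3j_1(k)/k$, with $j_1$ the spherical Bessel function, and the integrals of $\hat\sigma^2$, $k\hat\sigma^2$ and $k^2\hat\sigma^2$ are $3\pi/5$, $9/4$ and $3\pi/2$. For $x\ge0$,
\[
1-e^{-x^2}\le\frac{x^2}{1+x^2/2}\le\frac{x}{\sqrt2},
\]
and integration gives ${\rm erfc}\,x\le1-2x/\sqrt\pi+x^2/\sqrt{2\pi}$. Therefore
\begin{equation}
D_w(\sigma)\le\frac{3\pi}{10}-\frac9{8\sqrt\pi\,t}+\frac{3\sqrt\pi}{16\sqrt2\,t^2}.
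\label{self}
\end{equation}
We insert (\ref{jen})--(\ref{self}) in (\ref{ons}) and choose $t^2=\eta N$, with $\eta=3\sqrt{3/5}-9/8=1.19879\dots$. The result is
\begin{equation}
W\ge\frac{3\pi}{10}N^2-2\sqrt{\frac\eta\pi}\,N^{3/2}-\frac{3\sqrt\pi}{16\sqrt2\,\eta}N .
\end{equation}
Divided by $3\pi/10$, the last two coefficients are $1.3108\dots$ and $0.2079\dots$. This proves (\ref{goal}), and with it $c\ge b_-$. Equivalently,
\begin{equation}
a_0\ge\tfrac35(3\pi/4)^{2/3}N^{5/3}(1-y)_+^{2/3}.
\label{a0}
\end{equation}
A correction of order $N^{7/6}$ was already established in Ref.~\cite{LSY}; the gain here is in its coefficient. For large $N$, Eq.~(\ref{a0}) behaves as $a_0/N^{5/3}\approx1.062-0.929/\sqrt N$, whereas the fit of GPP to their Monte Carlo data begins with $1.062-0.875/\sqrt N$.

The error bound follows quickly. For $\gamma\ge1$, the substitution $s\to\gamma^{1/3}s$ in Eq.~(\ref{F}) shows that $F(\gamma b)\le\gamma^{2/3}F(b)$. Thus $\epsilon$ lies in an interval whose end points have a ratio of at most $R=(b_+/b_-)^{2/3}$. Their harmonic mean differs from any point of the interval by a fraction of at most $(R-1)/(R+1)=\delta_N$, which is Eq.~(\ref{main}). With $M=K+\frac12=(N+\frac14)^{1/2}$, Eqs.~(\ref{bp}) and (\ref{bm}) give
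\begin{equation}
\frac{b_+}{b_-}=\frac{C}{1-y}\cdot
\frac{1-(36M+27)/(128N)}{\left(1+\frac1{2M}\right)\sqrt{1-\frac1{4M}}},
\label{ratio}
\end{equation}
where $C=1024\sqrt{10/3}/(189\pi^2)=1.00225\dots$. For $N\ge20$, the logarithm of the second fraction is at most
\[
-\frac{21}{32M}-\frac{1}{M^2}\left(\frac{27}{128}-\frac18-\frac1{60}\right)
\le-\frac{21}{32\sqrt N}-\frac{0.04}N .
\]
Moreover, $\ln C<0.00226$ and
\[
-\ln(1-y)\le y+\frac{y^2}{2(1-y)}\le\frac{1.311}{\sqrt N}+\frac{1.54}N .
\]
Adding these terms and using $\tanh x\le x$, we obtain Eq.~(\ref{delta}). Values of $\delta_N$ are listed in Table~\ref{tab1}. The guaranteed error is below 3\% for $N\ge90$ and below 1\% for $N\ge702$.

The same bounds can be used to test the approximant of GPP,
\begin{equation}
P_{4,3}=b_0+\frac{b_3\beta^3+a_0\beta^4(q_2+q_3\beta)}{1+q_1\beta+q_2\beta^2+q_3\beta^3},
\end{equation}
where $q_2=a_0/(b_0-a_2)$, $q_1=a_0q_2/b_3$ and $q_3=(a_0q_1-b_3)/(b_0-a_2)$. We evaluate it with their tabulated coefficients at $\beta=0.9N^{-1/12}$. For $N=42$, in units of $N^{3/2}$, one finds $P_{4,3}=1.1662$. The trial state with $s=1.16$ has energy $1.1115$ in the same units. The approximant is therefore too high by at least 4.9\%. Their lower approximant, $P_{3,2}=1.198$, errs on the same side, which explains why the difference of the two underestimated the error.

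Table~\ref{tab1} gives the corresponding figures for the other dots. For each closed shell with $42\le N\le210$, the guaranteed error of $E$ is smaller than the actual maximum error of $P_{4,3}$. For $N\le30$ our guarantee is too weak for this conclusion. For any $N$, however, replacing $P_{4,3}$ by $\min\{P_{4,3},F(b_3)\}$ never increases the error.

The approximant $E$ is designed for the worst case, and it is not exact as $\beta\to\infty$. When $a_0$ and $a_2$ are known, both limits can be built in by letting $b$ run from $b_3$ to $c$, in the spirit of interaction-strength interpolation~\cite{SPK}:
\begin{gather}
Q(\beta)=F\!\left(c+\frac{b_3-c}{(1+q\beta^3)^{2/3}}\right),\label{Q}\\
q=\left[\frac{2a_0(b_3-c)}{3a_2c}\right]^{3/2}.\nonumber
\end{gather}
From Eq.~(\ref{F}), $F=b_0+b\beta^3+O(\beta^6)$ at small $\beta$ and $F=\frac32b_0^{1/3}b^{2/3}\beta^2+O(\beta^{-2})$ at large $\beta$. Consequently $Q=b_0+b_3\beta^3+O(\beta^6)$ and $Q=a_0\beta^2+a_2+O(\beta^{-2})$ in the two limits. It uses the same four coefficients as $P_{4,3}$ and has no adjustable parameter.

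Unlike $P_{4,3}$, the approximant $Q$ always lies between the bounds (\ref{bracket}), so its relative error is at most $2\delta_N/(1-\delta_N)$. This remains true if $a_0$ is replaced by a Monte Carlo upper estimate, provided the resulting $c$ does not exceed $b_3$. Table~\ref{tab2} compares $Q$ with published energies. The deviations are below 0.3\%, against 2.4--4\% for $P_{4,3}$. This closer agreement is an observation at the listed points, not a proved bound.

We next consider very large dots. The constant $0.00076$ in Eq.~(\ref{delta}) is the price of an algebraic formula. It disappears if one uses the Thomas-Fermi energy instead,
\begin{equation}
\epsilon_{TF}=\min_n\left\{\int\left(\frac\pi2n^2+\frac{r^2}2n\right)d^2r+\beta^3D(n)\right\},
\label{TF}
\end{equation}
where $n\ge0$ and $\int n=N$. We show that, for all $N$ (open shells included) and all $\beta$,
\begin{equation}
-\frac{2.35}{\sqrt N}\le\frac{\epsilon}{\epsilon_{TF}}-1\le\frac{1.5}{\sqrt N}.
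\label{rate}
\end{equation}
This makes the limit theorem of Ref.~\cite{LSY} quantitative for the parabolic dot in zero field.

As in that work, we use coherent states~\cite{Lieb}. We take those of the oscillator, with density $G=e^{-r^2}/\pi$. Each has a mean value of $(p^2+r^2)/2$ which exceeds the classical one by 1. Filling the region $p^2\le2\pi n(\vec r)$ with both spins gives a one-body density matrix between 0 and 1, of trace $N$ and density $n*G$. By Lieb's variational principle~\cite{Lieb}, the Hartree energy of such a matrix is an upper bound to $\epsilon$. Since $D(n*G)\le D(n)$, we have $\epsilon\le\epsilon_{TF}+N$. Also $\epsilon_{TF}\ge\frac23N^{3/2}$, its value at $\beta=0$, and the upper bound in (\ref{rate}) follows.

For the lower bound, let $\rho$ be the ground-state density and put $n=\rho*G$. The occupations of the coherent states lie between 0 and 1, so that $\langle T+V\rangle\ge\int(\pi n^2+r^2n)/2-N$. This already settles $\beta=0$. Equation (\ref{ons}) with $\mu=\rho$ gives $\langle W\rangle\ge D_w(\rho)-Nt/\sqrt\pi$. Because $0\le\hat G\le1$, we have ${\rm erfc}(k/2t)\ge\hat G^2[1-k/(\sqrt\pi t)]$, and hence
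\begin{equation}
\langle W\rangle\ge D(n)-\frac{\sqrt\pi}t\int n^2\,d^2r-\frac{Nt}{\sqrt\pi}.
\end{equation}
Put $t=2\beta^3/(\sqrt\pi\theta)$ with $0<\theta\le1$. The second term then multiplies the kinetic term of (\ref{TF}) by $1-\theta$. The resulting functional is a convex combination of (\ref{TF}) and of the same functional without kinetic term, whose minimum we call $E_c$. Therefore
\begin{equation}
\epsilon\ge\epsilon_{TF}-\theta(\epsilon_{TF}-E_c)-\frac{2\beta^6N}{\pi\theta}-N .
\label{low}
\end{equation}

By Eq.~(\ref{Phi}), $E_c$ is attained by the profile $\sigma$ with charge $N$ and radius $\ell=(3\pi N/4)^{1/3}\beta$: its total potential is constant on the disc and no smaller outside. This gives $E_c=3N\ell^2/5$. The kinetic term for this profile is $T_c=9N^2/(16\ell^2)$, so that $0\le\epsilon_{TF}-E_c\le T_c$. We choose $\theta=\beta^3(2N/\pi T_c)^{1/2}$, for which
\[
\theta T_c=\frac{2\beta^6N}{\pi\theta}=\frac56\left(\frac2\pi\right)^{3/2}\frac{E_c}{\sqrt N}<\frac{0.424\,E_c}{\sqrt N}.
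\]
If $\theta\le1$, Eq.~(\ref{low}) gives the lower bound in (\ref{rate}), since $2\times0.424+1.5<2.35$. If $\theta>1$, then $\epsilon_{TF}-E_c\le T_c<0.424E_c/\sqrt N$. In this case we use Eq.~(\ref{a0}), which gives $\epsilon\ge a_0\beta^2\ge E_c(1-1.521/\sqrt N)$. The lower bound follows again.

A last question is the spin of the ground state, which GPP found to be zero within their approximation. Our trial state has $L=S=0$, while the lower bound holds for all states. Hence all the closed-shell statements above apply both to the absolute ground state and to the lowest $L=S=0$ state, which is the one GPP considered. The bounds do not decide the spin. They do show that a change of spin, at any density, can lower the energy by a fraction of at most $2\delta_N/(1+\delta_N)$.

To summarise, the energy of a parabolic dot is enclosed at all densities by two values of the algebraic function (\ref{F}). Equation (\ref{E}) gives it for every closed shell with $N\ge6$, with the guaranteed error (\ref{main}) and without any numerical input. Equation (\ref{Q}) reproduces both limiting expansions and, unlike the Pad\'e approximant, respects the bounds.

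The construction extends to open shells. The lower bound $F(b_-)$ holds as it stands, with $b_0$ the energy of $N$ free electrons. For the upper bound, average over all ways of placing $m$ electrons in the last shell. Their repulsion with the core is proportional to $m$, and their mutual repulsion to $m(m-1)$. The mean of $W$ is thus convex in $m$, and one may take for $b_+$ the linear interpolation of Eq.~(\ref{bp}) between neighbouring closed shells. These are $O(\sqrt N)$ apart, so only the $1/N$ term of Eq.~(\ref{delta}) changes. Finally, Eq.~(\ref{bracket}) rests only on the homogeneity of $T$, $V$ and $W$. It therefore applies also to anisotropic and three-dimensional harmonic traps, with the appropriate $b_0$, $b_3$ and $a_0$.

\begin{table}[h]
\caption{Upper bound $\delta_N$ on the error of $E$ at all $\beta$ (rounded up), and lower bound $P_{4,3}/F(b_3)-1$ on the error of the Pad\'e approximant at $\beta=0.9N^{-1/12}$ (rounded down), in percent. The last entry uses the limiting coefficients, with $a_2/N^{3/2}\to0$.}
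\label{tab1}
\begin{tabular}{|r|c|c||r|c|c|}
\hline
$N$ & $E$ & $P_{4,3}$ & $N$ & $E$ & $P_{4,3}$\\
\hline\hline
6  & 18.2 & 3.7 & 90       & 2.8  & 4.9\\
12 & 10.2 & 4.5 & 110      & 2.5  & 4.8\\
20 & 7.1  & 4.7 & 132      & 2.3  & 4.8\\
30 & 5.4  & 4.9 & 156      & 2.1  & 4.8\\
42 & 4.4  & 4.9 & 182      & 1.9  & 4.7\\
56 & 3.7  & 4.9 & 210      & 1.8  & 4.7\\
72 & 3.2  & 4.9 & $\infty$ & 0.08 & 2.8\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The formulas $Q$ and $P_{4,3}$, evaluated with the coefficients of Ref.~\cite{GPP}, in oscillator units. The reference energies are the exact result for $N=2$~\cite{Taut} and the diffusion Monte Carlo results of Ref.~\cite{DMC}. The couplings $\beta^3=1$ and $1.8898$ correspond to dot frequencies of 1 and 0.28 effective atomic units.}
\label{tab2}
\begin{tabular}{|r|c|c|c|c|}
\hline
$N$ & $\beta^3$ & Reference & $Q$ & $P_{4,3}$\\
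\hline\hline
2  & 1      & 3      & 3.008  & 3.072\\
6  & 1      & 20.16  & 20.12  & 20.95\\
12 & 1      & 65.70  & 65.60  & 68.36\\
20 & 1      & 155.87 & 155.68 & 161.97\\
6  & 1.8898 & 27.14  & 27.12  & 27.82\\
12 & 1.8898 & 91.56  & 91.50  & 93.92\\
20 & 1.8898 & 221.15 & 221.03 & 226.57\\
\hline
\end{tabular}
\end{table}

\end{document}
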